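\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
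\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{A halo theorem for extended eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F75, 11F80}
\keywords{$p$-adic automorphic forms, eigenvarieties, slopes}

\begin{document}

\begin{abstract}
Johansson and Newton extended eigenvarieties to the characteristic $p$ boundary of weight space, and asked what becomes of the halo conjecture for groups other than $\GL_2$. We give an answer for reductive groups which are split at a large prime $p$, allowing any rank, any defect and all cohomological degrees.

Over an explicit boundary region, we show that the slopes occurring above a mod $p$ Hecke eigensystem lie within a bounded distance of a set determined by its Iwahori types. If there are few types compared with $p$, the corresponding part of the eigenvariety is a disjoint union of spaces finite over the region. We verify this condition for $\GL_N$ over a large class of CM fields, at non-Eisenstein decomposed generic eigensystems. The slope estimates make no use of classical points.
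\end{abstract}

\maketitle

\section{Introduction}

\subsection{The halo conjecture in higher rank}
The halo conjecture predicts that, near the boundary of weight space, the eigencurve falls apart into pieces which are finite over their weights, with slopes proportional to the valuation of the weight parameter. It grew out of a computation of Buzzard and Kilford \cite{bk}. Liu, Wan and Xiao \cite{lwx} proved it for definite quaternion algebras over $\Q$. See Diao--Yao \cite{dy} for $\GL_{2/\Q}$, and \cite{jn3,rz} for Hilbert modular forms at a totally split prime. Following Andreatta, Iovita and Pilloni \cite{aip}, Johansson and Newton \cite{jn} added boundary points of characteristic $p$ to the eigenvarieties of general reductive groups. They asked how the conjecture should generalize, and in particular whether every irreducible component has a point of characteristic $p$.

The method of \cite{lwx} is to show that two bounds for a Newton polygon touch. The upper bound comes from classical forms. In higher rank the slopes of classical and non-classical forms interleave. For definite unitary groups Ye \cite{ye} obtained bounds of the same order of growth, and a disconnectedness statement over certain boundary regions, but her bounds do not touch. For groups of positive defect, such as $\GL_N$ over a CM field, there is a second problem: most components are not expected to have dense classical points, and the Fredholm series belongs to a complex rather than to its cohomology.

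In this article we locate the slopes by another method. It is suggested by the ghost conjecture of Bergdall and Pollack, as proved in many cases in \cite{ltxz}, where the slopes above a fixed residual representation are governed by its Serre weights.

\subsection{Slopes and types}\label{results}
Let $\mathbf{G}$ be a connected reductive group over $\Q$, not a torus, which is split over $\Qp$. We use the notation of \cite[\S 3.3, \S 4.1]{jn}. Thus $G=\mathbf{G}(\Qp)$ has a Borel subgroup $B=TN$ and an Iwahori subgroup $I=\ol N_1T_0N_0$. We regard $\mathbf{T}(\Fp)$ as a subgroup of $T_0$ and as a quotient of $I$. Let $K=K^pI$, with $K^p$ small enough that $K^pJ$ is neat for every compact open $J\subseteq G$. Let $Z\subseteq T_0$ be the closure of the group of rational central elements of $K$. All weights are trivial on $Z$.

Let $\Psi$ be the set of roots of $\ol N$. Fix a cocharacter $\la$ of $\mathbf{T}$ with $l_\ga:=\langle\ga,\la\rangle>0$ for all $\ga\in\Psi$, and put $t=\la(p)$ and $U=[ItI]$. For $n\in\Z_{\ge0}^\Psi$ we set
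\[ \nu(n)=\sum_\ga n_\ga\ga,\qquad |n|=\langle\nu(n),\la\rangle=\sum_\ga l_\ga n_\ga . \]
We also put $\varrho=1-1/p$.

Let $\X\to\W$ be the extended eigenvariety of \cite{jn}, formed with the operator $U$. For a root $\alpha$, let $X_\alpha$ be the function $\ka\mapsto\ka(\alpha^\vee(1+p))-1$ on $\W$. Our boundary region is the open subspace
\[ \W^\partial=\bigl\{\,|X_\alpha|=|X_{\alpha'}|\neq0\ \text{ and }\ |p|\le|X_\alpha|^4\ \text{ for all roots }\alpha,\alpha'\,\bigr\}. \]
We write $X$ for one of the $X_\alpha$. The \emph{slope} of a rank one point $z\in\X$ above $\W^\partial$ is the number $s(z)$ with $|U(z)|=|X(z)|^{s(z)}$. The restriction $\ol\ka$ of a weight to $\mathbf{T}(\Fp)$ is locally constant on $\W$. We view it as a character with values in $\Fp^\times$.

Let $\mathbb{T}$ be the spherical Hecke algebra over $\Zp$ away from a finite set of primes containing $p$ and the bad primes. Each maximal ideal $\m\subseteq\mathbb{T}$ occurring in mod $p$ cohomology cuts out an open and closed subspace $\X_\m\subseteq\X$. A \emph{type} of $\m$ is a Weyl conjugate of a character $\chi:\mathbf{T}(\Fp)\to\Fp^\times$, trivial on $Z$, such that $H^*(K,\Fp(\chi))_\m\ne0$. Let $\Xi(\m)$ be the set of types. We call $n\in\Z_{\geq 0}^\Psi$ \emph{admissible} (for $\m$ and $\ol\ka$) if $\ol\ka\cdot\nu(n)\in\Xi(\m)$.

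\begin{thmx}\label{A}
There are constants $p_0$ and $c$, depending only on the root datum and on $\la$, with the following property. Let $p\ge p_0$, and let $z$ be a rank one point of $\X_\m$ above $\W^\partial$, of either characteristic. Then there is an admissible $n$ such that
\[ \bigl|\,s(z)-\varrho|n|\,\bigr|\le c . \]
\end{thmx}

For admissible $n$, the integers $|n|$ lie in at most $\#\Xi(\m)$ classes modulo $p-1$. Since $c$ does not depend on $p$, a small set of types forces gaps among the slopes, uniformly over $\W^\partial$.

\begin{thmx}\label{B}
Put $b=\#\Xi(\m)\ge1$ and $c'=8c+3$, and assume that $p\ge\max(p_0,c'b)$. Fix $\ol\ka$, and let $\W^\partial_{\ol\ka}$ be the corresponding part of $\W^\partial$. There are rational numbers $h_0<h_1<\cdots$ tending to infinity, with $h_0<0$ and $h_{i+1}-h_i\le c'b$, such that the following hold.
\begin{enumerate}
\item The restriction of $\X_\m$ to $\W^\partial_{\ol\ka}$ is a disjoint union $\coprod_{i\ge0}\X_i$. Each $\X_i$ is finite over $\W^\partial_{\ol\ka}$ and has slopes in $(h_i,h_{i+1})$.
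\item For every rank one point $\ka\in\W^\partial_{\ol\ka}$, the part of $H^*(K,\sD_\ka)_\m$ with slopes in $(h_i,h_{i+1})$ has Euler characteristic
\[ \sum_{h_i<\varrho|n|<h_{i+1}}\ \sum_q(-1)^q\dim_{\Fp}H^q\bigl(K,\Fp(\ol\ka\cdot\nu(n))\bigr)_\m . \]
\item Every irreducible component of $\X_\m$ of dimension $\dim\W$ has a point of characteristic $p$.
\end{enumerate}
\end{thmx}

The weight part of Serre's conjecture \cite{ghs} leads one to expect that $b$ is always bounded independently of $p$. A theorem of Hevesi \cite{hev} lets us prove such a bound for general linear groups. Here $\ol\rho_\m$ is the Galois representation attached to $\m$ by Scholze, and the set of omitted primes is taken large enough for \cite[Theorem 1.4]{hev} to apply.

\begin{thmx}\label{Cthm}
Let $F$ be a CM field of degree at least $8$ which contains an imaginary quadratic field, and let $\mathbf{G}=\Res^F_\Q\GL_N$ with $N\geq 2$. Suppose that $p$ splits completely in $F$ and exceeds a constant depending only on $N$, $[F:\Q]$ and $\la$. If $\ol\rho_\m$ is absolutely irreducible and decomposed generic, then the conclusions of Theorem \ref{B} hold for $\X_\m$.
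\end{thmx}

Theorem \ref{Cthm} concerns the whole of $\X_\m$, including components of any dimension and components without classical points. We know of no earlier decomposition of this kind in positive defect.

\subsection{Outline of the proof}
We attach a norm on distributions to each point $x$ of the apartment of $T$, in the spirit of Moy and Prasad \cite{mp}. The operator $U$ transports a form along a segment from $x_0-\la$ to $x_0$. Inside an alcove, the logarithm of the norm of the form is convex in $x$, and its derivative along the segment is close to $\varrho|n|$, where $n$ indexes the largest moment. For an eigenform, the mean of this derivative is the slope. If convexity persisted across the walls, the derivative would be constant, and Theorem \ref{A} would follow.

The main estimate, Proposition \ref{wall}, says that convexity fails at a wall by an amount bounded independently of $p$. An error of order $p$ would be useless, since it would cover all classes modulo $p-1$. To prove the estimate we work modulo $X^2$ and separate the root of the wall from the other roots. This leaves a problem about functions on $\SL_2(\Zp)$. A solution to that problem would make the finite logarithm $\sum_{0<i<p}u^i/i$ (cf.\ \cite{bes}) agree on $\Fp$ with a rational function of small degree, and this is impossible.

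To pass from forms to cohomology, we note that the argument only uses the parahoric subgroups met along one gallery. There are no higher coherence conditions along a gallery. We can therefore represent the $\m$-part of cohomology by a complex on each term of which the argument applies.

\subsection{What remains open}
Theorem \ref{B} is the analogue of the decomposition in \cite[Theorem 1.3]{lwx}. We do not prove the finer assertion of the halo conjecture, that the slopes become constant and form arithmetic progressions. Small primes, non-split primes and weights with $|X_\alpha|\ne|X_{\alpha'}|$ are not treated. In positive defect we do not show that any given $\X_i$ is non-empty, and the question of Johansson and Newton is not settled here for components of smaller dimension.

\subsection{An outline of the paper}
Section \ref{prelim} contains two elementary preparations. In Section \ref{norms} we construct the norms and prove the estimate at a wall. Theorems \ref{A} and \ref{B} are proved in Section \ref{evars}, and Theorem \ref{Cthm} in Section \ref{galois}. Throughout, $p\ge5$.

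\section{Preliminaries}\label{prelim}

\subsection{Filtrations on continuous functions}\label{filt}
Let $\C$ be the ring of continuous functions $\Zp^\Psi\to\Zp$, and let $y_\ga$ be the coordinate functions. The $p$-derivation $\delta f=(f-f^p)/p$ satisfies
\begin{equation}\label{delta}
\begin{gathered}
\delta(f+g)=\delta f+\delta g-\sum_{0<i<p}\tfrac1p\tbinom pi f^ig^{p-i},\\
\delta(fg)=f\,\delta g+g\,\delta f-p\,\delta f\,\delta g,\qquad \delta(pf)=(1-p^{p-1})f+p^p\,\delta f .
\end{gathered}
\end{equation}
For $n\in\Z_{\ge0}^\Psi$, write $n_\ga=\sum_in_{\ga,i}p^i$ in base $p$ and put $\phi_n=\prod_{\ga,i}(\delta^iy_\ga)^{n_{\ga,i}}$. In one variable, $\phi_n$ is an integer-valued polynomial of degree $n$ whose leading coefficient is a unit multiple of $1/n!$. It follows that the $\phi_n$ and the $\binom yn$ differ by an invertible triangular matrix over $\Zp$, so the $\phi_n$ form an orthonormal basis of $\C$. In one variable we also have $\phi_n(0)=0$ for $n>0$, and $\phi_n(\zeta y)=\zeta^n\phi_n(y)$ for $\zeta\in\mu_{p-1}$. Up to signs this is the modified Mahler basis of \cite{ltxz}.

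Fix real numbers $d_\ga\in[0,1]$ and define the \emph{weight} of $\phi_n$ to be
\[ w(n)=\sum_\ga\bigl(d_\ga n_\ga+(1-d_\ga)\lfloor n_\ga/p\rfloor\bigr). \]
For $w\in\R$, let $\C_w$ be the closed $\Zp$-span of the $p^k\phi_n$ with $k\ge0$ and $w(n)-k\le w$. This is a variant of the tilted degree of \cite{lwx}. Put
\[ \sigma(w)=\max\bigl(1+w,\ 1+(p-1)w,\ pw\bigr). \]
The function $\delta^iy_\ga$ has weight $\sigma^i(d_\ga)$, and $w(n)$ is the sum of the weights of the factors of $\phi_n$.

\begin{lemma}\label{coarse}
We have $\C_w\C_{w'}\subseteq\C_{w+w'}$ and $\delta\C_w\subseteq\C_{\sigma(w)}$.
\end{lemma}

\begin{proof}
A product $\phi_n\phi_{n'}$ is expanded in the basis by repeatedly substituting $f^p=f-p\,\delta f$ for $f=\delta^iy_\ga$. This does not raise the filtration, since $w\le pw$ and $\sigma(w)-1\le pw$ for $w\ge0$. The first assertion follows.

The set of $f\in\C_w$ with $\delta f\in\C_{\sigma(w)}$ is closed. It is stable under addition by \eqref{delta}, as $pw\le\sigma(w)$, and so it is a $\Zp$-module. It remains to treat $p^k\phi_n$. For $k=0$, use the product rule and induction on the number of factors. The inequalities needed are $w+\sigma(w')\le\sigma(w+w')$ and $\sigma(w)+\sigma(w')-1\le\sigma(w+w')$ for $w,w'\ge0$, and they hold because $\sigma$ is convex, has slopes at least $1$, and has $\sigma(0)=1$. For $k>0$, use the last identity of \eqref{delta} and the inequality $\max(w,\sigma(w)-p)\le\sigma(w-1)$.
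\end{proof}

We shall also need to follow the \emph{degree} $|n|$, up to negligible terms. For $j\in[0,\infty]$, let $\C_w^j$ be the closed span of those $p^k\phi_n\in\C_w$ for which
\[ k\ge1,\qquad\text{or}\qquad w(n)\le w-3,\qquad\text{or}\qquad|n|\ge j . \]
Consider the following condition on the $d_\ga$ and a number $\eta\in(0,1]$:
\begin{equation}\label{eta}
d_\ga\ge\eta\ \text{ for all }\ga,\qquad(p-2)\eta\ge3 .
\end{equation}

\begin{lemma}\label{fine}
Assume \eqref{eta}. Then $\C_w^j\C_{w'}^{j'}\subseteq\C_{w+w'}^{j+j'}$, and $\delta\C_w^j\subseteq\C_{\sigma(w)}^{pj}$ for $w\ge\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{coarse} we may compute modulo $p$. If $n$ and $n'$ add without carries then $\phi_n\phi_{n'}=\phi_{n+n'}$. Otherwise the product is congruent to a basis element of weight at most $w(n)+w(n')-(p-1)\eta$. This proves the first assertion.

For the second, we reduce as before to a generator $f=p^k\phi_n$. If $k\ge1$, then $\delta f\equiv f/p\in\C_{w+1}$, and $w+1\le\sigma(w)-3$. If $w(n)\le w-3$, then $\delta f\in\C_{\sigma(w-3)}\subseteq\C_{\sigma(w)-3}$. Finally let $f=\phi_n$ with $|n|\ge j$. If $f=1$ then $\delta f=0$, and if $f=\delta^iy_\ga$ then $\delta f=\phi_{pn}$. Otherwise, since $\delta$ obeys the Leibniz rule modulo $p$, $\delta f$ is congruent to a sum of terms in $\C_{w'+\sigma(w'')}$ with $w'+w''\le w$ and $w',w''\ge\eta$. For these, $w'+\sigma(w'')\le\sigma(w)-(p-2)\eta$.
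\end{proof}

\begin{corollary}\label{subst}
Let $y'_\ga\in\C_{d_\ga}$ for $\ga\in\Psi$, and let $Q\in\C_1$.
\begin{enumerate}
\item We have $\phi_n(y')\in\C_{w(n)}$ and $\binom Qi\in\C_i$.
\item Assume \eqref{eta}, and let $j\in[0,\infty]$. If $y'_\ga-y_\ga\in\C_{d_\ga}^{l_\ga+j}$ for all $\ga$, then $\phi_n(y')-\phi_n\in\C_{w(n)}^{|n|+j}$. If $Q\in\C_1^j$, then $\binom Qi\in\C_i^j$ for $i\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $i\geq 1$ the polynomial $\binom yi$ is a $\Zp$-combination of $\phi_1(y),\dots,\phi_i(y)$. So (1) follows from Lemma \ref{coarse}, and the assertion about $Q$ in (2) from Lemma \ref{fine}. By Lemma \ref{fine}, the sum rule in \eqref{delta} and induction on $i$, we have $\delta^iy'_\ga-\delta^iy_\ga\in\C_{\sigma^i(d_\ga)}^{p^il_\ga+j}$. Now take products.
\end{proof}

\subsection{A lemma on $\SL_2(\Zp)$}
Put
\[ u(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad\ol u(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad h(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}. \]
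Let $\mathfrak q:\Zp^\times\to\Fp$ be the Fermat quotient, $\mathfrak q(a)=(a^{p-1}-1)/p \bmod p$.

\begin{lemma}\label{sl2}
Let $A,A'\ge0$ be integers with $A+A'\le p-5$. Let $\chi:\Zp^\times\to(\Fp[\epsilon]/(\epsilon^2))^\times$ be a character of the form $\chi(a)=a^e(1+\epsilon\mathfrak q(a))$, with $e\in\Z$. Suppose that $\psi:\SL_2(\Zp)\to\Fp[\epsilon]/(\epsilon^2)$ has the following properties, for every $g$:
\begin{enumerate}
\item $\psi(gh(a))=\chi(a)\psi(g)$;
\item $\psi(gu(c))$ is a polynomial of degree at most $A$ in $c\bmod p$;
\item $\psi(g\ol u(y))$ is a polynomial of degree at most $A'$ in $y\bmod p$.
\end{enumerate}
Then $\psi\equiv0\bmod\epsilon$.
\end{lemma}

\begin{proof}
The reductions modulo $\epsilon$ of such functions factor through $\SL_2(\Fp)$. They form a vector space which is stable under left translation and under conjugation by the matrices $\mathrm{diag}(\zeta,1)$, $\zeta\in\mu_{p-1}$. Suppose that this space is non-zero. Then we may choose $\psi$ whose reduction is non-zero, is invariant under left translation by the $\ol u(y)$, and is an eigenvector for these conjugations.

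Let $w_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and put $f(x,c)=\psi(\ol u(x)u(c))$ and $f'(x,c)=\psi(\ol u(x)w_0\ol u(c))$. If $x'-x$ is a unit and $c=1/(x'-x)$, then $\ol u(x)u(c)=\ol u(x')w_0\ol u(c)h(x-x')$. Hence
\begin{equation}\label{ff}
f(x,c)=\chi(x-x')\,f'(x',c).
\end{equation}
Modulo $\epsilon$, both $f$ and $f'$ are polynomials in $c$ alone, and together they determine $\psi \bmod \epsilon$. By \eqref{ff} neither vanishes. By our choice of $\psi$ the first is a monomial. So is the second, by \eqref{ff} and the bound on its degree. After scaling we may write
\[ f=c^k+\epsilon f_1,\qquad f'=\pm(c^{k'}+\epsilon f_1'), \]
where $k$ and $\deg_cf_1$ are at most $A$, and $k'$ and $\deg_cf'_1$ are at most $A'$. The coefficient of $\epsilon$ in \eqref{ff} gives
\[ \mathfrak q(x-x')=c^{-k}f_1(x,c)-c^{-k'}f'_1(x',c). \]

Let $u\in\Fp\setminus\{0,1\}$. Substitute the Teichm\"uller lifts $x=[\zeta]$ and $x'=[\zeta u]$, and average over $\zeta\in\Fp^\times$. The left side is $\mathfrak q(1-[u])$. The first term on the right becomes a linear combination, with coefficients independent of $u$, of the $(u-1)^j$ with $k-A\le j\le k$. In the second term we sum over $\zeta u$ instead, and obtain such a combination of the $((u-1)/u)^j$ with $k'-A'\le j\le k'$. So $\mathfrak q(1-[u])$ agrees with a rational function whose only poles are at $\infty,0,1$, of orders at most $k$, $k'$ and $k''=\max(A-k,A'-k')$. Note that $k+k'+k''\le A+A'$.

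Put $\mathcal L(u)=\sum_{0<i<p}u^i/i$. The binomial theorem gives $\mathcal L(u)=-(1-u)\mathfrak q(1-[u])$. Set $a=k'+1$ and $a'=k''+1$, so that $a+a'\le p-3$. Then $u^a(1-u)^{a'}\mathcal L(u)$ agrees on all of $\Fp$ with a polynomial $S_1$ of degree at most $A+A'+3\le p-2$. Therefore
\[ u^a(1-u)^{a'}\mathcal L(u)=S_1(u)+(u^p-u)S_2(u)\quad\text{in }\Fp[u],\qquad\deg S_2<a+a'. \]
The coefficient of $u^{p-1}$ on the right is $0$. On the left, with $r=p-1-a>a'$, it is
\[ \sum_{j=0}^{a'}\frac{(-1)^j}{r-j}\binom{a'}{j}=\frac{(-1)^{a'}\,a'!}{r(r-1)\cdots(r-a')}\ne0 . \]
This is a contradiction.
\end{proof}

\section{Norms on distribution modules}\label{norms}

In this section $L$ is a complete valued field with value group $\R$, and $\ka:T_0\to L^\times$ is a weight in $\W^\partial$. We normalize the valuation $v$ so that $v(X_\alpha)=1$. Thus $4\le v(p)\le\infty$. For $w\in\R$ we write $X^w$ for an element of valuation $w$. Extend $\ka$ to $B$, trivially on $N$ and on the values of cocharacters at $p$.

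For a compact open $\Omega\subseteq G/B$, let $\D(\Omega)$ be the continuous dual of the space of continuous functions $\phi:G\to L$ which are supported above $\Omega$ and satisfy $\phi(gb)=\ka(b)\phi(g)$. The rule $(g\mu)(\phi)=\mu(\phi(g\,\cdot))$ maps $\D(\Omega)$ to $\D(g\Omega)$.

\subsection{Norms indexed by the apartment}
Fix a Chevalley system $x_\alpha:\Qp\to G$. Let $C$ be an alcove in $X_*(\mathbf{T})\otimes\R$. For each root $\alpha$ there is an integer $k_\alpha$ such that $d_\alpha(x):=\alpha(x)+k_\alpha$ lies in $(0,1)$ for $x\in C$. The Iwahori subgroup $I_C$ is generated by $T_0$ and the $x_\alpha(p^{k_\alpha}\Zp)$. Put $\ol N_C=\ol N\cap I_C$, $\Omega_C=I_CB/B$ and $\D(C)=\D(\Omega_C)$. An ordering of $\Psi$ gives coordinates
\[ \Zp^\Psi\cong\ol N_C\cong\Omega_C,\qquad y\mapsto\prod_\ga x_\ga(p^{k_\ga}y_\ga), \]
and identifies $\D(C)$ with the space of $L$-valued measures on $\Zp^\Psi$. We let $C_0$ be the alcove with $I_{C_0}=I$, so that $\D(C_0)$ is the module $\D_\ka$ of \cite{jn}.

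For $x$ in the closure $\ol C$, let $w_x$ be the weight of \S\ref{filt} formed with the $d_\ga(x)$. Define
\[ v_{C,x}(\mu)=\min_n\bigl(v(\mu(\phi_n))+w_x(n)\bigr),\qquad\mu\in\D(C). \]
This is the infimum of $v(\mu(\phi))$ over $\phi$ in the closed submodule $\mathcal A_x=\{\sum a_n\phi_n\mid v(a_n)\ge w_x(n)\}$. Since $v(p)\ge4$, we have
\begin{equation}\label{inA}
X^w\C_w\subseteq\mathcal A_x,\qquad X^w\C_w^j\subseteq\Bigl\{\sum_{|n|\ge j}a_n\phi_n\in\mathcal A_x\Bigr\}+X^3\mathcal A_x .
\end{equation}
By Lemma \ref{coarse}, $\mathcal A_x$ is a ring. As $w_x(n)$ is non-decreasing in each $n_\ga$, we may replace the $\phi$'s by binomial coefficients in any variable without changing $v_{C,x}$. Finally, put $l=\sum_\ga l_\ga$ and $E(n)=\sum_\ga l_\ga(n_\ga-\lfloor n_\ga/p\rfloor)$. Then
\begin{equation}\label{energy}
w_{x+\tau\la}(n)=w_x(n)+\tau E(n),\qquad\varrho|n|\le E(n)\le\varrho|n|+l .
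\end{equation}

\begin{lemma}\label{invariant}
The valuation $v_{C,x}$ is independent of the ordering of $\Psi$ and is invariant under $I_C$.
\end{lemma}

\begin{proof}
Let $g=x_\alpha(c)\in I_C$ with $c\neq 0$, and put $r=\alpha(x)+\mathrm{ord}_p(c)\ge0$. For $\ol n\in\ol N_C$ with coordinates $y$, write
\[ g\ol n\in\ol n'\prod_i\alpha_i^\vee(\tau_i)\,N, \]
where the $\alpha_i$ are the simple roots and $\ol n'$ has coordinates $y'$. We compute in the simply connected Chevalley group over $\Z$. There the $\tau_i$ and the $p^{k_\ga}y'_\ga$ are power series in $c$ whose coefficients are integral polynomials in the $p^{k_{\ga'}}y_{\ga'}$, and they are homogeneous for the action of the torus.

By homogeneity, $y'_\ga$ is a sum of $\Zp$-multiples of monomials $p^k\prod y_{\ga'}^{a_{\ga'}}$, one for each power $c^j$ and each exponent $a$ satisfying
\begin{equation}\label{homog}
j\alpha+\sum a_{\ga'}\ga'=\ga,\qquad\text{and then}\qquad k=jr+\sum a_{\ga'}d_{\ga'}(x)-d_\ga(x).
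\end{equation}
The same holds for $\tau_i-1$, with $j\ge1$ and with $\ga$ and $d_\ga(x)$ replaced by $0$. The integer $k$ does not depend on $x$. Evaluating at an interior point of $C$, we find that $k\ge0$, that $k\ge1$ in the case of $\tau_i-1$, and that $k\to\infty$ as $j\to\infty$. So $y'_\ga\in\C_{d_\ga(x)}$, and $\tau_i=1+pP_i$ with $P_i\in\C_1$.

We have $P_i^p=P_i-p\,\delta P_i\in\C_{p-1}$, so $P_i^j\in\C_{j-\lfloor j/p\rfloor}$ and $p^{j-1}P_i^j/j\in\C_1$. Hence $Q_i=\log\tau_i/\log(1+p)$ lies in $\C_1$, and it is congruent to $P_i$ modulo $p$. Now
\begin{equation}\label{action}
\phi_n(g\ol n)=\phi_n(y')\prod_i\sum_{j\ge0}X_{\alpha_i}^j\binom{Q_i}{j}.
\end{equation}
By Corollary \ref{subst}(1) and \eqref{inA}, $g$ preserves $\mathcal A_x$. So does $T_0$, which rescales the $y_\ga$ by units and multiplies by a unit. A change of ordering is a polynomial substitution obeying \eqref{homog} with $j=0$, so it also preserves $\mathcal A_x$.
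\end{proof}

\subsection{Distributions on a wall}\label{onwall}
Let $C$ and $C'$ be adjacent alcoves with $\ol N_{C'}\subseteq\ol N_C$, and let $\beta\in\Psi$ be the root of their common wall. Let $x\in\ol C\cap\ol{C'}$ be a point at which every root other than $\pm\beta$ has distance at least $\eta$ from $\Z$, where $0<\eta\le1$ and $(p-2)\eta\ge3$. Then $d_\beta(x)$ equals $0$ for $C$ and $1$ for $C'$, and \eqref{eta} holds for $C'$.

We map $\SL_2(\Zp)$ to $G$ by the homomorphism attached to $\beta$ for which $\ol u(y)=x_\beta(p^{-\beta(x)}y)$. Then $I_{C'}$ contains $u(\Zp)$, $h(\Zp^\times)$ and $\ol u(p\Zp)$. The parahoric subgroup generated by $I_C$ and $I_{C'}$ is $P=\SL_2(\Zp)I_{C'}$. The set $\Omega=PB/B$ is the disjoint union of the $p+1$ translates of $\Omega_{C'}$ by $P/I_{C'}$, and $\Omega_C$ is the union of the $\ol u(j)\Omega_{C'}$ for $0\le j<p$.

Order $\Psi$ so that $\beta$ comes first, and write indices as $n=(k,a)$ with $k=n_\beta$. Let $e_a$ be the basis dual to the $X^{w_x(a)}\phi_a$ in the remaining variables. In the first variable we use the Amice transform, with $\mathbf b=\ol u(1)-1$ and $\mathbf z=\ol u(p)-1$. The completions of $\D(C)$ and $\D(C')$ at $x$ then have the respective orthonormal bases
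\[ \mathbf b^r(\mathbf b^p/X)^ke_a\quad(0\le r<p),\qquad\qquad(\mathbf z/X)^ke_a . \]
In the first completion $\mathbf z/X\equiv\mathbf b^p/X\bmod X^3$. So the $\ol u(j)(\mathbf z/X)^ke_a$, for $0\le j<p$, form another orthonormal basis of it. In other words,
\begin{equation}\label{isometry}
v_{C,x}\Bigl(\sum_{j=0}^{p-1}\ol u(j)\mu_j\Bigr)=\min_jv_{C',x}(\mu_j)\qquad\text{for }\mu_j\in\D(C').
\end{equation}

Let $D^\circ$ be the unit ball of $\D(C')$ for $v_{C',x}$. Put $R=\mathcal O_L/X^2$ and $\ol D=D^\circ/X^2$. Note that $R$ is an $\Fp$-algebra. Define
\[ q=\ka(h(1+p)),\qquad X'=\frac{q-q^{-1}}2,\qquad Y=\frac{\ol u(p)-\ol u(-p)}{2X'} . \]
We have $v(X')=1$, so $Y$ acts on $D^\circ$. On $\ol D$ we have $\mathbf z/X'=Y(1+X'Y/2)$ and $\ol u(p)=1+X'Y$. It follows that $\ol D$ is free over $R[Y]$ on the $e_a$. We give $Y^ke_a$ the degree $|a|+kl_\beta$.

\begin{lemma}\label{structure}
\begin{enumerate}
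\item Up to units, the $Y^ke_a$ are the basis of $\ol D$ dual to the $X^{w_x(n)}\phi_n$.
\item The group $u(p\Zp)$ acts trivially on $\ol D$, and $u(1)-1$ lowers degrees by at least $l_\beta$.
\item We have $u(1)Yu(-1)=Y+1$ on $\ol D$.
\item For $\zeta\in\Zp^\times$ we have $h(\zeta)Y^ke_a=\zeta^{-2k}\chi_a(\zeta)Y^ke_a$. Here $\chi_a(\zeta)=\zeta^e(1+(1-q)\mathfrak q(\zeta))$ for an integer $e$ depending on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the $k$-th convolution power of the measure $([1]-[-1])/2$ on $\Zp$. It kills $\phi_j$ for $j<k$ and takes a unit value on $\phi_k$. It kills $\phi_{k+1}$ by parity. Its values on the later $\phi_j$ contribute multiples of $X^2$.

(2) Take $g=u(1)$ in the proof of Lemma \ref{invariant}, so that $\alpha=-\beta$. By \eqref{homog} and Lemma \ref{fine}, we have $y'_\ga-y_\ga\in\C_{d_\ga}^{l_\ga+l_\beta}$ and $Q_i\in\C_1^{l_\beta}$. By Corollary \ref{subst}(2), \eqref{inA} and \eqref{action}, $g-1$ raises the degrees of functions by at least $l_\beta$, modulo $X^3$. Now dualize. For $g\in u(p\Zp)$, the functions $y'_\ga-y_\ga$ and $Q_i$ are divisible by $p$. The same argument with $j=\infty$ shows that $g$ acts trivially on $D^\circ/X^3$.

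(4) The argument just given shows that, for $\zeta\in1+p\Zp$, $h(\zeta)$ acts on $D^\circ/X^3$ by the scalar $\ka(h(\zeta))$. For $\zeta\in\mu_{p-1}$, use (1) and the homogeneity of the $\phi_n$.

(3) We have
\[ u(1)\,\ol u(p)\,u(-1)=\ol u\Bigl(\frac p{1+p}\Bigr)\,h(1+p)\,u\Bigl(\frac{-p}{1+p}\Bigr), \]
and $\ol u(p^2\Zp)$ acts trivially on $D^\circ/X^3$. So this element acts as $q\,\ol u(p)$ modulo $X^3$. Therefore conjugation by $u(1)$ takes $X'Y$ to
\[ \frac{q+q^{-1}}2X'Y+X'\,\frac{\ol u(p)+\ol u(-p)}2\equiv X'Y+X'\pmod{X^3}.\qedhere \]
\end{proof}

Seen from the alcove $C$, the variable $Y$ has degree $pl_\beta$. So $\ol D$ has two natural filtrations by spans of the $Y^ke_a$: an increasing one, by upper bounds on $|a|+kl_\beta$, and a decreasing one, by lower bounds on $|a|+pkl_\beta$. The next lemma trivializes the action of $u(1)$ on the $e_a$ while respecting both. Put $\Theta=Y^p-Y$, which commutes with $u(1)$.

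\begin{lemma}\label{basis}
There are elements $\wt e_a\in\ol D$, fixed by $u(1)$ and with $h(\zeta)\wt e_a=\chi_a(\zeta)\wt e_a$, such that $\wt e_a-e_a$ is a combination of the $Y^ke_{a'}$ with
\[ |a'|+kl_\beta\le|a|<|a'|+pkl_\beta . \]
In particular, the $\wt e_a$ form an $R[Y]$-basis of $\ol D$ which defines the same two filtrations.
\end{lemma}

\begin{proof}
The displayed inequalities force $k\ge1$ and $|a'|<|a|$. So the change of basis is unitriangular and preserves both filtrations, which gives the last sentence.

We construct $\wt e_a$ by induction on $|a|$. Consider
\[ \pi_a=\sum_{c\in\Fp}u(c)(1-Y^{p-1})e_a=(u(1)-1)^{p-1}(1-Y^{p-1})e_a . \]
This is fixed by $u(1)$ and is a $\chi_a$-eigenvector. Its degree is at most $|a|$, by Lemma \ref{structure}(2). It equals $\sum_c(1-(Y+c)^{p-1})u(c)e_a$, so it is congruent to $e_a$ modulo $Y$. Hence
\[ \pi_a=e_a+\sum_{|a'|<|a|}f_{a'}(Y)\,\wt e_{a'},\qquad\deg f_{a'}\le k_{a'}:=\lfloor(|a|-|a'|)/l_\beta\rfloor . \]
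Since $\Theta$ is a parameter at $Y=0$, there is a unique polynomial $g_{a'}$ of degree at most $\lfloor k_{a'}/p\rfloor$ with $g_{a'}(\Theta)\equiv f_{a'}\bmod Y^{\lfloor k_{a'}/p\rfloor+1}$. Each monomial $Y^k$ in $f_{a'}-g_{a'}(\Theta)$ then satisfies $k\le k_{a'}<pk$. So we may take $\wt e_a=\pi_a-\sum g_{a'}(\Theta)\wt e_{a'}$. It is a $\chi_a$-eigenvector by the uniqueness of the $g_{a'}$.
\end{proof}

\subsection{Crossing a wall}
We keep the notation of \S\ref{onwall}. Let $\theta>0$ be such that $x+\theta\la\in C$ and $x-\theta\la\in C'$.

\begin{proposition}\label{wall}
For $0\ne\mu\in\D(\Omega)$ put
\begin{gather*}
v^0=\min_gv_{C',x}\bigl((g^{-1}\mu)|_{\Omega_{C'}}\bigr),\\
v^+=\min_gv_{C',x-\theta\la}\bigl((g^{-1}\mu)|_{\Omega_{C'}}\bigr),\qquad v^-=\min_gv_{C,x+\theta\la}\bigl((g^{-1}\mu)|_{\Omega_C}\bigr),
\end{gather*}
where $g$ runs over $\SL_2(\Zp)$. Then $v^++v^-\le2v^0+4+4\theta l$.
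\end{proposition}

\begin{proof}
Scale $\mu$ so that $v^0=0$, and suppose that the inequality fails. Let $\Phi(g)\in\ol D$ be the class of $(g^{-1}\mu)|_{\Omega_{C'}}$. Then $\Phi(gg')=g'^{-1}\Phi(g)$ whenever $g'$ maps to $I_{C'}$. Put $H=(2-v^+)/(\theta\varrho)$.

By \eqref{energy} and Lemma \ref{structure}(1), an index $n$ with non-zero coefficient in $\Phi(g)$ satisfies $v^+<2-\theta\varrho|n|$. So $\Phi(g)$ has degree less than $H$. By \eqref{isometry}, the restriction of $g^{-1}\mu$ to $\Omega_C$ lies in the unit ball for $v_{C,x}$. Modulo $X^2$ it equals
\[ \sum_{j=0}^{p-1}\ol u(j)\Phi(g\ol u(j))=\sum_{r=0}^{p-1}\mathbf b^r\sum_{j=0}^{p-1}\binom jr\Phi(g\ol u(j)). \]
Suppose that $\mathbf b^r(\mathbf b^p/X)^ke_a$ has non-zero coefficient here, and put $n=(r+pk,a)$. Then $v^-<2+\theta(\varrho|n|+l)$, so $|n|>H+3l$ by our supposition. Recall that $\mathbf b^p/X$ and $Y$ differ by a unit of $R[Y]$. It follows that the $r$-th inner sum is a combination of the $Y^ke_a$ with $|a|+(r+pk)l_\beta>H+3l_\beta$.

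By Lemma \ref{basis}, both conclusions remain true in the basis $\wt e_a$. Write $\Phi(g)=\sum_aF_a(g)\wt e_a$ with $F_a(g)\in R[Y]$. Since $v^0=0$, we can fix $a$ such that $F=F_a$ is not identically zero modulo $X$. With $k_0=\lfloor(H-|a|)/l_\beta\rfloor$, we have shown that for all $g$:
\begin{enumerate}
\item[(a)] $\deg F(g)\le k_0$;
\item[(b)] the coefficient of $Y^i$ in $\sum_j\binom jrF(g\ol u(j))$ vanishes if $0\le r<p$ and $r+pi\le k_0+3$.
\end{enumerate}
By Lemma \ref{structure}(3) we also have $F(gu(c))(Y)=F(g)(Y-c)$.

Write $k_0=pk+A$ with $0\le A<p$. The matrix $\bigl(\binom jr\bigr)$ is invertible, so (b) shows that $Y^k$ divides every $F(g)$. By translation, so does $\Theta^k$. If $A\ge p-4$, the same argument shows that $\Theta^{k+1}$ divides every $F(g)$, and then $F=0$ by (a). Hence $A\le p-5$.

Let $\psi(g)\in R$ be the constant term of $F(g)/\Theta^k$, a polynomial of degree at most $A$. Then $\psi(gu(c))$ is a polynomial of degree at most $A$ in $c$. As $\ol u(p)=1+X'Y$, the function $j\mapsto\psi(g\ol u(j))$ factors through $\Fp$. By (b) it is orthogonal to all polynomials of degree at most $A+3$, so it is a polynomial of degree at most $p-5-A$. Finally, $\psi(gh(\zeta))=\zeta^{2k}\chi_a(\zeta)^{-1}\psi(g)$.

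The ring $R$ is free over $\Fp[\epsilon]/(\epsilon^2)$, where $\epsilon=q-1$. Applying Lemma \ref{sl2} to the coordinates of $\psi$ in a basis, we get $\psi\equiv0\bmod X$. So $F(g)/\Theta^k$ vanishes modulo $X$ at every point of $\Fp$. Its degree is less than $p$, and therefore $F\equiv0\bmod X$. This contradicts the choice of $a$.
\end{proof}

\section{Overconvergent cohomology and eigenvarieties}\label{evars}

\subsection{Gallery modules}
Choose $x_0\in C_0$ such that the segment $x(\tau)=x_0-\tau\la$, $0\le\tau\le1$, crosses the walls one at a time. There are $l$ crossings, at times $\tau_1<\dots<\tau_l$. The segment passes through alcoves $C_0,\dots,C_l=C_0-\la$, and $\ol N_{C_k}\subseteq\ol N_{C_{k-1}}$. Put $I_k=I_{C_k}$, so that $I_l=tIt^{-1}$, and let $P_k$ be the group generated by $I_{k-1}$ and $I_k$.

Choose $\theta>0$ such that the intervals $[\tau_k-\theta,\tau_k+\theta]$ are disjoint and contained in $(0,1)$. Choose $\eta\in(0,1]$ such that, at each crossing, the roots other than those of the wall have distance at least $\eta$ from $\Z$. We set
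\[ c=l+l(4+4\theta l)/\theta . \]
We take $p_0\ge\max(7,2+3/\eta)$, and larger than the index in $X_*(\mathbf{T})$ of the lattice spanned by the coroots and the central cocharacters. These choices involve only the root datum and $\la$. From now on $p\ge p_0$. For a compact open subset $J\subseteq G$ which is stable under $Z$, write $\Lambda(J)=\Zp[[J/Z]]$.

\begin{definition}
A \emph{gallery module} is a $\Zp$-module $M$ with the following data:
\begin{enumerate}
\item for $1\le k\le l$, a structure of finitely generated projective $\Lambda(P_k)$-module, such that the $k$-th and $(k+1)$-st structures agree on $\Lambda(I_k)$;
\item an automorphism $t$ of $M$ which is semilinear for the conjugation map $\Lambda(I_0)\to\Lambda(I_l)$.
\end{enumerate}
\end{definition}

Let $M$ be a gallery module, and let $\ka$ be as in Section \ref{norms}. Given $f\in\Hom_{\Lambda(I)}(M,\D_\ka)$, we define maps $f_k\in\Hom_{\Lambda(I_k)}(M,\D(C_k))$ by descending induction. Put $f_l(m)=tf(t^{-1}m)$. Given $f_k$, let
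\[ \wt f_k(m)=\sum_{g\in P_k/I_k}g\,f_k(g^{-1}m)\in\D(P_kB/B),\qquad f_{k-1}(m)=\wt f_k(m)|_{\Omega_{C_{k-1}}} . \]
The map $\wt f_k$ is $P_k$-equivariant. We define $Uf=f_0$.

The passage from $f_k$ to $f_{k-1}$ is induced by the map
\begin{equation}\label{step}
M\to\Lambda(I_{k-1}I_k)\otimes_{\Lambda(I_k)}M,\qquad m\mapsto\sum_{g\in\ol N_{C_{k-1}}/\ol N_{C_k}}g\otimes g^{-1}m,
\end{equation}
which is functorial in the $\Lambda(P_k)$-module $M$. We have $I_0I_1\cdots I_lt=\ol N_1tI=ItI$. So $U$ is induced by a $\Lambda(I)$-linear map $M\to\Lambda(ItI)\otimes_{\Lambda(I)}M$. By \cite[\S3.3]{jn}, it therefore acts compactly on $\Hom_{\Lambda(I)}(M,\D_\ka^r)$. Its finite slope subspaces do not depend on $r$, and they lie in
\[ S(M):=\Hom_{\Lambda(I)}(M,\sD_\ka),\qquad\sD_\ka=\varprojlim_r\D_\ka^r . \]

Let $\mathcal P_\chi$ be the projective cover of a character $\chi$ over $\Lambda(I)$. Choose an isomorphism $M\cong\bigoplus_j\mathcal P_{\chi_j}$. It identifies $S(M)$ with the sum over $j$ of the $\chi_j$-eigenspaces of $\mathbf{T}(\Fp)$ in $\sD_\ka$. For $\zeta\in\mathbf{T}(\Fp)$ we have $(\zeta\mu)(\phi_n)=\ka(\zeta)\nu(n)(\zeta)\mu(\phi_n)$. So an element $f=(f^{(j)})$ of $S(M)$ has coordinates $f^{(j)}(\phi_n)$, indexed by the set
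\[ \mathcal I(M)=\{(j,n)\mid\ol\ka\cdot\nu(n)=\chi_j\}. \]
The weight $w_{x_0}(n)$ grows linearly with $n$, so $v_{C_0,x_0}$ extends continuously to $\D^r_\ka$ for $r$ near $1$. Put $v(f)=\min(v(f^{(j)}(\phi_n))+w_{x_0}(n))$. We say that $n$ is \emph{leading} for $f\ne0$ if the minimum is attained at some $(j,n)$.

\begin{proposition}\label{twosided}
Let $0\ne f\in S(M)$. Then $Uf\ne0$. If $n$ is leading for $f$ and $n'$ is leading for $Uf$, then
\[ \varrho|n'|-c\le v(Uf)-v(f)\le\varrho|n|+c . \]
\end{proposition}

\begin{proof}
Suppose first that $f$ takes values in $\D_\ka$. For $x(\tau)\in\ol{C_k}$ put
\[ V(\tau)=-\min_{m\in M}v_{C_k,x(\tau)}(f_k(m)). \]
By \eqref{isometry}, the two definitions at $\tau_k$ agree. In particular no $f_k$ vanishes. By Lemma \ref{invariant}, the minimum may be taken over generators of $M$. So $V(1)=-v(f)$ and $V(0)=-v(Uf)$. By \eqref{energy}, $V$ is convex between consecutive crossings. Apply Proposition \ref{wall} to $\mu=\wt f_k(m)$, where $m$ attains the minimum at $\tau_k$. This gives
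\[ V(\tau_k+\theta)+V(\tau_k-\theta)\ge2V(\tau_k)-(4+4\theta l). \]

Subdivide $[0,1]$ at the points $\tau_k$ and $\tau_k\pm\theta$. The successive difference quotients of $V$ are non-decreasing, except for a drop of at most $(4+4\theta l)/\theta$ at each $\tau_k$. By \eqref{energy}, the first is at least $E(n')$ and the last is at most $E(n)$. So they all lie in $[\varrho|n'|-c,\varrho|n|+c]$. The same is true of their weighted mean $V(1)-V(0)$.

In general, approximate $f$ by elements with values in the dense submodule $\D_\ka$. Good approximations have the same valuation and leading indices as $f$. The upper bound then shows that $Uf\ne0$, and both bounds pass to the limit.
\end{proof}

\begin{corollary}\label{count}
\begin{enumerate}
\item Every slope of $U$ on $S(M)$ lies within $c$ of $\varrho|n|$ for some $(j,n)\in\mathcal I(M)$.
\item Suppose that $|h-\varrho|n||>2c$ for all $(j,n)\in\mathcal I(M)$. Then $\dim S(M)_{\le h}$ is the number of $(j,n)\in\mathcal I(M)$ with $\varrho|n|<h$.
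\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition \ref{twosided} to an eigenvector, with $n'=n$.

For (2), call an index \emph{low} if $\varrho|n|<h$. Let $S_0\subseteq S(M)$ be the subspace on which all the other coordinates vanish. If $f$ has a low leading index, the proposition shows that $v(Uf)-v(f)<h-c$, and that all leading indices of $Uf$ are low. Iterating, we find that $f\notin S(M)_{>h}$. So $S_0\cap S(M)_{>h}=0$, and $\dim S_0\le\dim S(M)_{\le h}$.

Conversely, suppose that all the low coordinates of some non-zero $f\in S(M)_{\le h}$ vanish. By what we have just seen, no $U^{-k}f$ has a low leading index. So $v(f)-v(U^{-k}f)\ge k(h+c)$ for all $k\geq 0$. This is impossible in a finite-dimensional space with slopes at most $h$. Hence $\dim S(M)_{\le h}\le\dim S_0$.
\end{proof}

\subsection{A complex of gallery modules}
Let $\mathcal H$ be the symmetric space of $\mathbf{G}(\R)$ modulo its centre. Let $\mathcal S$ be the singular chain complex of $\mathbf{G}(\Q)\backslash(\mathcal H\times\mathbf{G}(\mathbb A_f)/K^p)$, where $\mathbf{G}(\mathbb A_f)$ is made discrete. It has commuting actions of $\mathbb{T}$ and $G$, and we write the latter on the left. For a compact open subgroup $J\supseteq T_0$, the complex
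\[ \widehat{\mathcal S}=\Lambda(J)\otimes_{\Z[J]}\mathcal S \]
does not depend on $J$, because $\Lambda(J)=\Lambda(J')\otimes_{\Z[J']}\Z[J]$ for $J'\subseteq J$. By neatness and the Borel--Serre compactification, it is homotopy equivalent to a bounded complex of finite free $\Lambda(J)$-modules. The complex $\Hom_{\Lambda(J)}(\widehat{\mathcal S},D)$ computes $H^*(K^pJ,D)$.

The ring of homotopy classes of $\Lambda(J)$-linear endomorphisms of $\widehat{\mathcal S}$ is profinite. The closure of the image of $\mathbb{T}$ in it is a product of local rings, and we let $e_\m$ be the idempotent belonging to $\m$. By continuity, $e_\m$ is compatible with shrinking $J$ and with $t$. It defines the summands $H^*(K^pJ,D)_\m$. Being a limit of Hecke operators, it also defines the open and closed subspace $\X_\m$.

\begin{proposition}\label{model}
There is a bounded complex $M_\bullet$ of gallery modules with the following properties.
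\begin{enumerate}
\item Over $\Lambda(I)$, each $M_q$ is a sum of modules $\mathcal P_\chi$ with $\chi\in\Xi(\m)$.
\item Over $\Lambda(I)$, $M_\bullet$ is homotopy equivalent to $e_\m\widehat{\mathcal S}$, compatibly with $U$ up to homotopy.
\end{enumerate}
\end{proposition}

\begin{proof}
The quotient of $P_k$ by its pro-$p$ radical is the group of $\Fp$-points of a split reductive group of semisimple rank one. Let $s$ be its reflection. We use the following standard facts about its representations in characteristic $p$. The representation $\Ind_{I_k}^{P_k}\chi$ has length two. It has the same constituents as $\Ind_{I_k}^{P_k}\chi^s\cong\Ind_{I_{k-1}}^{P_k}\chi$, and no constituent in common with any other principal series. Every irreducible representation $V$ embeds in some $\Ind\chi$, and then the quotient $V'$ embeds in $\Ind\chi^s$ with quotient $V$.

Let $Q_k$ be a minimal complex of projective $\Lambda(P_k)$-modules representing $e_\m\widehat{\mathcal S}$. The projective cover $\mathcal P_V$ occurs in $Q_k$ exactly when $H^*(K^pP_k,V)_\m\ne0$. In that case, consider the least degree in which $V$ or $V'$ has cohomology at $\m$. In this degree the cohomology of $V$ injects into that of $\Ind\chi$, and the cohomology of $V'$ into that of $\Ind\chi^s$. Since $I_k$ is conjugate to $I$ under the normalizer of $T$, Shapiro's lemma shows that $\chi\in\Xi(\m)$.

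Let $R_k$ be the sum of the $\mathcal P_V$ over the distinct constituents $V$ of the $\Ind\chi$ with $\chi\in\Xi(\m)$. We have shown that the terms of $Q_k$ are sums of summands of $R_k$. By Frobenius reciprocity, the projective cover of $\chi$ occurs in $\mathcal P_V|_{I_k}$ with multiplicity $[\Ind\chi:V]$. So the restriction of $R_k$ to $I_k$ consists of two copies of the projective cover of each $\chi\in\Xi(\m)$. The same holds for its restriction to $I_{k-1}$.

Suppose that all the $Q_k$ lie in degrees $[0,d]$. For $q=0,\dots,d$ in turn, add to each $Q_k$ a contractible complex $\mathcal P\to\mathcal P$ in degrees $q+1$ and $q$, with $\mathcal P$ a sum of summands of $R_k$. Do this so that the term in degree $q$ becomes $R_k^{\oplus m_q}$, with $m_q$ independent of $k$.

Over $\Lambda(I_k)$, the complexes $Q_k$ and $Q_{k+1}$ both represent $e_\m\widehat{\mathcal S}$, so they come with a homotopy equivalence. Their terms in degrees at most $d$ are isomorphic. Comparing Euler characteristics in $K_0(\Lambda(I_k))$, we see that their terms in degree $d+1$ are isomorphic too. Decompose each complex as the sum of a minimal and a contractible complex. The homotopy equivalence induces an isomorphism of the minimal parts. By the Krull--Schmidt theorem the contractible parts have isomorphic terms, and hence are isomorphic. So the equivalence is homotopic to an isomorphism of complexes. In the same way, the semilinear equivalence from $Q_1$ to $Q_l$ given by $t$ is homotopic to an isomorphism.

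These isomorphisms make $Q_1$ into a complex $M_\bullet$ of gallery modules satisfying (1). The maps \eqref{step} are functorial, so $U$ on $M_\bullet$ corresponds up to homotopy to the operator defined by the same recipe on $\widehat{\mathcal S}$. That operator is $f\mapsto\sum_{g\in ItI/I}g\,f(g^{-1}\,\cdot)$, which is the Hecke operator $[ItI]$.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem \ref{A}]
Embed the completed residue field of $z$ in a field $L$ as in Section \ref{norms}, and let $\ka:T_0\to L^\times$ be the weight of $z$. Near $z$, the eigenvariety is built from the cohomology of a bounded complex of finite projective modules over an affinoid in $\W$, and this complex commutes with base change \cite[\S4.1]{jn}. Take its $\m$-part, localize at the prime given by $\ka$ and $U(z)$, and apply Nakayama's lemma in the top non-zero degree, as in \cite[\S 4.2]{jn}. We find that $U(z)$ is an eigenvalue of $U$ on a finite slope part of $H^*(K,\sD_\ka)_\m$. By Proposition \ref{model}(2), it is an eigenvalue on some $S(M_q)$. By Proposition \ref{model}(1), every $n$ occurring in $\mathcal I(M_q)$ is admissible. Now apply Corollary \ref{count}(1).
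\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Call $h\in\Q$ a \emph{gap} if $|h-\varrho|n||>2c$ for all admissible $n$. We have $\nu(n)(\la(\zeta))=\zeta^{|n|}$, so the admissible $|n|$ lie in at most $b$ classes modulo $p-1$. Our hypothesis gives $4cb+4c+1<\varrho(p-1)$. Hence at most $b$ of the numbers $\varrho|n|$ lie within $2c$ of any given interval of length $4cb+1$, and every such interval contains a gap. We may therefore choose the $h_i$ to be gaps, with $h_0<-2c$.

(1) Let $\mathcal U\subseteq\W^\partial_{\ol\ka}$ be an open affinoid. By Theorem \ref{A}, no rank one point of $\X_\m|_{\mathcal U}$ satisfies $|U|=|X|^{h_i}$. Passing to rank one generalizations, we see that no point does. So the open subspaces
\[ \X_i|_{\mathcal U}=\{\,|X|^{h_{i+1}}\le|U|\le|X|^{h_i}\,\} \]
partition $\X_\m|_{\mathcal U}$, and each is also closed. They are quasi-compact, since $\X$ is finite over a Fredholm hypersurface with coordinate $U^{-1}$. That hypersurface is locally quasi-finite and partially proper over $\W$ \cite[\S2.3]{jn}. So $\X_i|_{\mathcal U}\to\mathcal U$ is quasi-finite and proper. It is therefore finite \cite[Proposition 1.5.5]{hub}.

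(2) We may compute the Euler characteristic on the complex $S(M_\bullet)$. The alternating sum of the multiplicities of $\mathcal P_\chi$ in the $M_q$ is the Euler characteristic of $H^*(K,\Fp(\chi))_\m$. So the formula follows from Corollary \ref{count}(2), applied to $h_i$ and $h_{i+1}$.

(3) Irreducible components are taken in the sense of \cite{jn2}. By the choice of $p_0$, the pro-$p$ part of $T_0$ is the product of a central subgroup and the groups $\alpha_i^\vee(1+p\Zp)$. So the $X_{\alpha_i}$ can be varied freely, with $\ol\ka$ and the central part of the weight held fixed. Each $X_\alpha$ is a non-zero linear form in the $X_{\alpha_i}$, modulo $p$ and terms of higher order. It follows that $\W^\partial$ meets every component of the rigid weight space.

Let $\mathscr Y$ be an irreducible component of $\X_\m$ of dimension $\dim\W$. We may assume that it has points of characteristic $0$. Its image in the rigid Fredholm hypersurface contains an irreducible component of that hypersurface. Such a component is itself a Fredholm hypersurface over a component of the rigid weight space \cite[\S4]{con}, so its image there is Zariski open and dense. Hence $\mathscr Y$ meets some $\X_i$, for some $\ol\ka$. By (1), the image $\mathcal V$ of $\mathscr Y\cap\X_i$ is Zariski closed in $\W^\partial$. For reasons of dimension it contains a neighbourhood of a weight $\ka$ defined over a finite extension of $\Qp$, with ring of integers $\mathcal O$.

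Put $a_j=X_{\alpha_j}(\ka)/X(\ka)\in\mathcal O^\times$. The substitution $X_{\alpha_j}=a_j\xi$ defines a curve in $\W^\partial$ through $\ka$, parametrized by the locus $\{|p|\le|\xi|^4\ne0\}$ in $\mathrm{Spa}(\mathcal O[[\xi]],\mathcal O[[\xi]])$. The part of this locus in characteristic $0$ is a connected annulus. The preimage of $\mathcal V$ is Zariski closed and contains a non-empty open subset of the annulus, so it contains the whole annulus. Being closed, it also contains the point $p=0$. Thus $\mathcal V$ has a point of characteristic $p$, and so does $\mathscr Y$.
\end{proof}

\section{Galois representations}\label{galois}

\subsection{Tame types of lifts}
We need only a crude form of weight elimination. Much sharper results are proved in \cite{lll,enns}. Let $\Delta$ be the Galois group of $\Qp((-p)^{1/(p-1)})$ over $\Qp$.

\begin{lemma}\label{elim}
Fix a semisimple representation $\ol\rho:G_{\Qp}\to\GL_N(\ol{\mathbb F}_p)$ and an interval of integers of length $h$. Consider the representations $V$ with semisimplified reduction $\ol\rho$ and Hodge--Tate weights in this interval, which become semistable over $\Qp((-p)^{1/(p-1)})$. At most $N(2h+1)$ characters of $\Delta$ occur in the inertial types of these $V$.
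\end{lemma}

\begin{proof}
After a fixed twist, a lattice in $V$ has a Kisin module of height at most $h$, with descent data (\cite{kis}; see also \cite{cl,enns}). Its reduction is a $\Delta$-stable $\ol{\mathbb F}_p[[u]]$-lattice $\mathfrak M$ in the \'etale $\varphi$-module of the reduction of $V$, with
\[ u^{(p-1)h}\mathfrak M\subseteq\varphi^*\mathfrak M\subseteq\mathfrak M . \]
The action of $\Delta$ on $\mathfrak M/u\mathfrak M$ gives the inertial type, or its dual according to convention. A composition series of the reduction induces a filtration of $\mathfrak M$. Its graded pieces are lattices with the same property in the \'etale $\varphi$-modules of the constituents of $\ol\rho$. So it suffices to compare two such lattices $\mathfrak M$ and $\mathfrak M'$ in one \'etale $\varphi$-module. The argument for this is standard (cf.\ \cite{caliu}).

Let $k$ be the least integer with $u^k\mathfrak M\subseteq\mathfrak M'$. Then $pk$ is the least integer with $u^{pk}\varphi^*\mathfrak M\subseteq\varphi^*\mathfrak M'$. On the other hand,
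\[ u^{k+(p-1)h}\varphi^*\mathfrak M\subseteq u^{(p-1)h}\mathfrak M'\subseteq\varphi^*\mathfrak M'. \]
So $k\le h$. By symmetry, $\mathfrak M'/u\mathfrak M'$ is a subquotient of $u^{-h}\mathfrak M/u^{h+1}\mathfrak M$, whose dimension is $2h+1$ times the rank.
\end{proof}

\subsection{The case $\mathbf{G}=\Res^F_\Q\GL_N$}
Let $F$, $p$ and $\m$ be as in Theorem \ref{Cthm}. We take $K^p$ to be a product of subgroups of the $\GL_N(\mathcal O_{F_v})$, and put $K_0=\prod_{v\mid p}\GL_N(\Zp)$. The following is a special case of \cite[Theorem 1.4]{hev}. The condition on $p$-adic places in that theorem holds because $p$ splits completely and the maximal totally real subfield of $F$ has degree at least $4$.

\begin{theorem}[Hevesi]\label{hevesi}
For each $v\mid p$, let $\tau_v$ be a Weil--Deligne inertial type, and fix a lattice in the representation of $\GL_N(\Zp)$ attached to it. Let $\mathcal V$ be the resulting local system, of algebraic weight zero. Suppose that $H^*(K^pK_0,\mathcal V)_\m\ne0$. Then each $\ol\rho_\m|_{G_{F_v}}$ has a potentially semistable lift with Hodge--Tate weights $0,\dots,N-1$, whose Weil--Deligne representation agrees with $\tau_v$ on inertia.
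\end{theorem}

Indeed, Hevesi maps the corresponding $p$-torsion free lifting ring to the quotient of a non-zero Hecke algebra by a nilpotent ideal, so that lifting ring is non-zero. His locally symmetric space is a torus bundle over ours. This is harmless: in the Leray spectral sequence localized at $\m$, the cohomology of the base in its lowest non-zero degree survives.

\begin{proof}[Proof of Theorem \ref{Cthm}]
Suppose that $H^*(K,\Fp(\chi))_\m\ne0$, and write $\chi=(\chi_{v,i})$ with $v\mid p$ and $1\le i\le N$. By Shapiro's lemma, the induction to $K_0$ of the Teichm\"uller lift of $\chi$ has non-zero cohomology at $\m$. After enlarging the coefficients, this induction has a filtration whose graded pieces are tensor products of lattices in irreducible constituents of the $\Ind_{I_v}^{\GL_N(\Zp)}[\chi_v]$. One of the graded pieces has non-zero cohomology at $\m$.

Each such constituent is attached to a Weil--Deligne inertial type whose restriction to inertia is $\bigoplus_i[\chi_{v,i}]$, by local class field theory and up to a fixed choice of sign. So Theorem \ref{hevesi} and Lemma \ref{elim}, with $h=N-1$, place each $\chi_{v,i}$ in a set of at most $N(2N-1)$ characters which depends only on $\m$ and $v$. This condition is invariant under the Weyl group. Therefore
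\[ \#\Xi(\m)\le\bigl(N(2N-1)\bigr)^{N[F:\Q]} . \]
Theorem \ref{B} applies as soon as $p$ is at least $p_0$ and at least $c'$ times this number.
\end{proof}

\begin{remark}
Lemma \ref{elim} gives a similar bound whenever the classes in $H^*(K,\Fp(\chi))_\m$ lift to automorphic forms with Galois representations, attached through a faithful representation of the dual group, which satisfy local-global compatibility at $p$. Lifting to characteristic $0$ is automatic if $\mathbf{G}(\R)$ is compact. For Shimura varieties of abelian type, such as Siegel varieties, it follows from the vanishing theorem of Yang and Zhu \cite{yz} when $\m$ is generic and does not occur in the boundary. We have not checked the required compatibilities group by group.
\end{remark}

\begin{thebibliography}{LTXZ}

\bibitem[AIP]{aip} F.~Andreatta, A.~Iovita and V.~Pilloni, \emph{Le halo spectral}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

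\bibitem[Bes]{bes} A.~Besser, \emph{Finite and $p$-adic polylogarithms}, Compositio Math. 130 (2002).

\bibitem[BK]{bk} K.~Buzzard and L.~J.~P. Kilford, \emph{The 2-adic eigencurve at the boundary of weight space}, Compos. Math. 141 (2005).

\bibitem[CLe]{cl} A.~Caraiani and B.~Levin, \emph{Kisin modules with descent data and parahoric local models}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[CLi]{caliu} X.~Caruso and T.~Liu, \emph{Quasi-semi-stable representations}, Bull. Soc. Math. France 137 (2009).

\bibitem[Con]{con} B.~Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier 49 (1999).

\bibitem[DY]{dy} H.~Diao and Z.~Yao, \emph{The halo conjecture for $\GL_2$}, preprint, 2023.

\bibitem[Enn]{enns} J.~Enns, \emph{On weight elimination for $\GL_n(\Q_{p^f})$}, arXiv:1711.11533.

\bibitem[GHS]{ghs} T.~Gee, F.~Herzig and D.~Savitt, \emph{General Serre weight conjectures}, J. Eur. Math. Soc. 20 (2018).

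\bibitem[Hev]{hev} B.~Hevesi, \emph{Ordinary parts and local-global compatibility at $\ell=p$}, arXiv:2311.13514.

\bibitem[Hub]{hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[JN1]{jn} C.~Johansson and J.~Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory 13 (2019); corrected version, arXiv:1604.07739.

\bibitem[JN2]{jn2} C.~Johansson and J.~Newton, \emph{Irreducible components of extended eigenvarieties and interpolating Langlands functoriality}, arXiv:1703.03568.

\bibitem[JN3]{jn3} C.~Johansson and J.~Newton, \emph{Parallel weight 2 points on Hilbert modular eigenvarieties and the parity conjecture}, arXiv:1801.04719.

\bibitem[Kis]{kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[LLL]{lll} D.~Le, B.~V. Le~Hung and B.~Levin, \emph{Weight elimination in Serre-type conjectures}, Duke Math. J. 168 (2019).

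\bibitem[LTXZ]{ltxz} R.~Liu, N.~X. Truong, L.~Xiao and B.~Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem[LWX]{lwx} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).

\bibitem[MP]{mp} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem[RZ]{rz} R.~Ren and B.~Zhao, \emph{Spectral halo for Hilbert modular forms}, arXiv:2005.14267.

\bibitem[YZ]{yz} X.~Yang and X.~Zhu, \emph{On the generic part of the cohomology of Shimura varieties of abelian type}, arXiv:2505.04329.

\bibitem[Ye]{ye} L.~Ye, \emph{Slopes in eigenvarieties for definite unitary groups}, arXiv:2004.12490.

\end{thebibliography}

\end{document}
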